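\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bs}[1]{{\boldsymbol{#1}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kk}[1]{\|#1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}
\newcommand{\M}{\mathsf M}
\newcommand{\D}{\mathsf D}

\title{Merging, splitting and the $R$-matrix for symmetric tensor representations of $U_q(\widehat{sl_n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bosnjak--Mangazeev formula for the $R$-matrix of $U_q(\widehat{sl_n})$ in symmetric tensor representations with arbitrary complex weights. Multiplication of $q$-commuting monomials is a homomorphism of evaluation modules, and the matrix elements of its adjoint are the $q$-Hahn weights. The formula is a product of two maps of each kind. We deduce the Yang--Baxter equation and stochasticity without using any summation or transformation formula for $q$-series.
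\end{abstract}

\section{Introduction}

The $R$-matrix of a quantum affine algebra is determined by a linear condition: it intertwines the two orderings of a tensor product \cite{Jim86}. Fusion \cite{KRS} solves this condition in principle, but it does not readily produce matrix elements. For symmetric tensor representations of $U_q(\widehat{sl_n})$ a closed formula was found by Mangazeev \cite{Man} for $n=2$ and by Bosnjak and Mangazeev \cite{BM} for all $n$. It expresses the $R$-matrix as a product of two matrices made of the $q$-Hahn weights $\Phi$ of \cite{KMMO}, and it underlies the fused coloured stochastic vertex model \cite{BW}.

The derivation in \cite{BM} starts from a solution of the tetrahedron equation. It evaluates a trace over $n$ layers, removes one summation by Lagrange interpolation, and relies on \cite{BS} for the link with the quantum group. A second derivation, the closest to ours, is due to Korotkikh \cite{Kor}. He labels each module by two parameters and shows that each $q$-Hahn matrix is an intertwiner of two-fold tensor products which exchanges one pair of parameters. He then uses generic irreducibility, in the setting of highest $\ell$-weight modules \cite{MY}. The idea of exchanging parameters one pair at a time goes back to Derkachov \cite{Der}, and it was recently applied to the rational limit of the present $R$-matrix in \cite{CFG}.

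We keep the two-parameter labelling and show that the $q$-Hahn intertwiners are themselves products of simpler homomorphisms. Think of a module as a segment $[a,b]$. Two adjacent segments can be merged by adding the labels of basis vectors, and this is a homomorphism because
\begin{equation}\label{leib}
q^{u}[v]+q^{-v}[u]=[u+v].
\end{equation}
The adjoint map splits a segment, and its matrix elements turn out to be $\Phi$. Two splittings and two mergings interchange any two segments, and their product is exactly the formula of \cite{BM}. Thus we never have to substitute $\Phi$ into an intertwining relation.

For integer weights, merging and splitting are familiar from fusion and from symmetric webs \cite{RT}. Howe duality gives related formulas for the $R$-matrices of exterior powers \cite{DF}. The point here is to let the segments have complex length. Then one segment can be cut at an endpoint of the other for a generic spectral parameter.

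Section 2 introduces the representations and states the result. Section 3 constructs the merging and splitting maps, and Section 4 composes them. Section 5 treats uniqueness, integer weights and the Yang--Baxter equation, and Section 6 treats stochasticity. In Section 7 we match our formula with the hypergeometric one in \cite{BM}, and Section 8 concludes. Notation for $q$-series is collected in Appendix A.

\section{Symmetric tensor representations}

Let $n\ge2$. We write $q=e^h$, $q^u=e^{hu}$ and $t^u=q^{2u}$, and assume that $q$ is not a root of unity. By \emph{generic} parameters we mean those outside a countable union of proper analytic subsets. They form a dense set.

Our conventions are those of \cite{KMMO}. The algebra has generators $e_r,f_r,k_r^{\pm1}$, $r\in\Z/n\Z$, with the coproduct
\begin{equation}\label{cop}
\Delta e_r=1\otimes e_r+e_r\otimes k_r,\qquad
\Delta f_r=f_r\otimes1+k_r^{-1}\otimes f_r,\qquad
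\Delta k_r=k_r\otimes k_r .
\end{equation}
For $I\in\C$ let $V_I$ have the basis $\ket\alpha$, $\alpha=(\alpha_1,\dots,\alpha_n)$, where
\[
\bar\alpha=(\alpha_1,\dots,\alpha_{n-1})\in\Z_{\ge0}^{n-1},\qquad \alpha_n=I-|\bar\alpha| .
\]
Here $|\cdot|$ is the sum of components. Let $\epsilon_r$ be the unit vectors and put $\hat r=\epsilon_r-\epsilon_{r+1}$, with indices read modulo $n$. The module $V_I(x)$, $x\in\C^\times$, is defined by
\begin{equation}\label{act}
e_r\ket\alpha=x^{\delta_{r0}}[\alpha_r]\ket{\alpha-\hat r},\qquad
f_r\ket\alpha=x^{-\delta_{r0}}[\alpha_{r+1}]\ket{\alpha+\hat r},\qquad
k_r\ket\alpha=q^{\alpha_{r+1}-\alpha_r}\ket\alpha .
\end{equation}
For $I\in\Z_{\ge0}$ the vectors with $\alpha_n\ge0$ span the usual symmetric tensor representation $L_I(x)$. On a given basis vector, each defining relation of the algebra is a Laurent polynomial identity in $q^I$ which holds for all large integers $I$. Hence \eqref{act} is a representation for every $I$. For $I\notin\Z_{\ge0}$ we put $L_I=V_I$. The \emph{vacuum} is the vector with $\bar\alpha=0$, or a tensor product of such vectors.

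Put $\omega(\alpha,\beta)=\sum_{1\le l<s\le n}\alpha_l\beta_s$. In tensor products we use the rescaled basis
\begin{equation}\label{basis}
\kk{\bar\alpha^1,\dots,\bar\alpha^N}=q^{-\sum_{l<s}\omega(\alpha^l,\alpha^s)}\,\ket{\alpha^1}\otimes\dots\otimes\ket{\alpha^N},
\end{equation}
which gives the stochastic gauge of \cite{KMMO}. Suppose that a map acts on a block of consecutive factors and conserves the sum of their $n$-component labels. Since $\omega$ is bilinear, its matrix elements in the basis \eqref{basis} are the same as if the other factors were absent. All maps below are of this kind.

Bold letters denote elements of $\Z_{\ge0}^{n-1}$. For $\bs k\le\bs m$ componentwise, define
\begin{equation}\label{Phi}
\Phi(\bs k|\bs m;u,v)=t^{\sum_{l<s}(m_l-k_l)k_s}\Bigl(\frac vu\Bigr)^{|\bs k|}
\frac{(u;t)_{|\bs k|}\,(v/u;t)_{|\bs m|-|\bs k|}}{(v;t)_{|\bs m|}}\prod_{s=1}^{n-1}\qb{m_s}{k_s}.
\end{equation}
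The factorized formula of \cite[Section 7]{BM}, whose spectral parameter $\lambda$ is related to ours by $z=\lambda^{-2}$, reads
\begin{equation}\label{S}
\begin{split}
\bigl[S_{I,J}(z)\bigr]_{\bs i,\bs j}^{\bs i',\bs j'}=\delta_{\bs i+\bs j,\bs i'+\bs j'}\sum_{\bs k\le\bs i,\ \bs k\le\bs j'}
&\Phi(\bs i-\bs k\,|\,\bs i+\bs j-\bs k;\,zq^{J-I},zq^{-I-J})\\
&\times\Phi(\bs k\,|\,\bs j';\,z^{-1}q^{-I-J},q^{-2J}).
\end{split}
\end{equation}
We regard it as a rational function of $t,q^I,q^J,z$, and define $\check R(z):V_I\otimes V_J\to V_J\otimes V_I$ by
\begin{equation}\label{R}
\check R(z)\kk{\bs i',\bs j'}=\sum_{\bs i,\bs j}\bigl[S_{I,J}(z)\bigr]_{\bs i,\bs j}^{\bs i',\bs j'}\kk{\bs j,\bs i}.
\end{equation}
We shall prove the following for all weights $I,J,K\in\C$.

\begin{itemize}
\item[(A)] \emph{The poles of \eqref{S} lie among the zeros of $(zq^{-I-J};t)_{|\bs i+\bs j|}$. If $z=x/y$ and $zq^{-I-J}\notin\{1,t^{-1},t^{-2},\dots\}$, then $\check R(z)$ is a homomorphism $V_I(x)\otimes V_J(y)\to V_J(y)\otimes V_I(x)$. It preserves the vacuum and maps $L_I\otimes L_J$ into $L_J\otimes L_I$. For generic $h,x,y$ it is the only vacuum-preserving homomorphism between the latter modules. Thus it is the normalized $R$-matrix.}
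\item[(B)] \emph{On $V_I\otimes V_J\otimes V_K$ the Yang--Baxter equation holds:}
\begin{equation}\label{YBE}
S_{I,J}(z)\,S_{I,K}(zw)\,S_{J,K}(w)=S_{J,K}(w)\,S_{I,K}(zw)\,S_{I,J}(z).
\end{equation}
\item[(C)] \emph{The matrix $S$ is stochastic, that is, $\sum_{\bs i,\bs j}[S_{I,J}(z)]_{\bs i,\bs j}^{\bs i',\bs j'}=1$ for all $\bs i',\bs j'$.}
\end{itemize}

\section{Merging and splitting}

For $a,b\in\C$ write
\begin{equation}
V[a,b]=V_{b-a}(q^{a+b}).
\end{equation}
Every $V_I(x)$ is of this form. We first show that the \emph{merging} map
\begin{equation}\label{M}
\M:V[a,b]\otimes V[b,c]\to V[a,c],\qquad \kk{\bs i,\bs j}\mapsto\kk{\bs i+\bs j},
\end{equation}
is a homomorphism. In the original basis it sends $\ket\alpha\otimes\ket\beta$ to $q^{\omega(\alpha,\beta)}\ket{\alpha+\beta}$, which is the product of $q$-commuting monomials. It clearly commutes with $k_r$.

The two factors have weights $I=b-a$, $J=c-b$ and spectral parameters $x=q^{a+b}$, $y=q^{b+c}$. The target has spectral parameter $w=q^{a+c}=xq^{J}=yq^{-I}$. From the definition of $\omega$,
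\[
\omega(\hat r,\beta)=\beta_{r+1}-\delta_{r0}J,\qquad \omega(\alpha,\hat r)=-\alpha_r+\delta_{r0}I .
\]
Therefore \eqref{cop} and \eqref{act} give
\begin{align*}
\M\,\Delta e_r\,\ket\alpha\otimes\ket\beta&=q^{\omega(\alpha,\beta)}w^{\delta_{r0}}\bigl(q^{\alpha_r}[\beta_r]+q^{-\beta_r}[\alpha_r]\bigr)\ket{\alpha+\beta-\hat r},\\
\M\,\Delta f_r\,\ket\alpha\otimes\ket\beta&=q^{\omega(\alpha,\beta)}w^{-\delta_{r0}}\bigl(q^{\beta_{r+1}}[\alpha_{r+1}]+q^{-\alpha_{r+1}}[\beta_{r+1}]\bigr)\ket{\alpha+\beta+\hat r}.
\end{align*}
By \eqref{leib} the brackets equal $[\alpha_r+\beta_r]$ and $[\alpha_{r+1}+\beta_{r+1}]$, as required.

Next we take the adjoint. Call a weight $I$ \emph{regular} if $t^I\notin\{1,t,t^2,\dots\}$. For such a weight the multinomial coefficients
\begin{equation}\label{C}
C(\alpha)=\frac{(1-t^I)(1-t^{I-1})\cdots(1-t^{\alpha_n+1})}{\prod_{s<n}(t;t)_{\alpha_s}}
=(-1)^pt^{Ip-\binom p2}\frac{(t^{-I};t)_p}{\prod_{s<n}(t;t)_{\alpha_s}},\qquad p=|\bar\alpha|,
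\end{equation}
are nonzero. We pair $V_I(x)$ with $V_I(x^{-1})$, that is, $V[a,b]$ with $V[-b,-a]$, by the bilinear form $(\ket\alpha,\ket\beta)=\delta_{\alpha\beta}/C(\alpha)$. Whenever $\alpha$ and $\alpha-\hat r$ are both labels, \eqref{C} gives
\[
(1-t^{\alpha_r})\,C(\alpha)=(1-t^{\alpha_{r+1}+1})\,C(\alpha-\hat r).
\]
This says that $e_r$ and $\tilde f_r=q^{-1}f_rk_r$ are adjoint to each other, while $k_r$ is self-adjoint. Moreover $\Delta\tilde f_r=1\otimes\tilde f_r+\tilde f_r\otimes k_r$ has the same form as $\Delta e_r$. So the same adjointness holds on tensor products, paired factor by factor, and the adjoint of a homomorphism is a homomorphism.

Let the weights $A=c-b$, $B=b-a$ and $A+B$ be regular. The adjoint of the merging map $V[-c,-b]\otimes V[-b,-a]\to V[-c,-a]$ is the \emph{splitting} homomorphism
\begin{equation}\label{D0}
\D:V[a,c]\to V[b,c]\otimes V[a,b],\qquad
\kk{\bar\gamma}\mapsto\sum_{\alpha+\beta=\gamma}t^{\omega(\alpha,\beta)}\frac{C(\alpha)C(\beta)}{C(\gamma)}\,\kk{\bar\alpha,\bar\beta}.
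\end{equation}
One factor $q^{\omega(\alpha,\beta)}$ comes from $\M$ and the other from \eqref{basis}. Note that the two pieces come out in the order opposite to \eqref{M}.

Insert the second expression in \eqref{C}, with $p=|\bar\alpha|$ and $p'=|\bar\beta|$. The signs cancel, and the power of $t$ is
\[
\omega(\alpha,\beta)+pp'-Bp-Ap'=\sum_{l<s<n}\alpha_l\beta_s-Ap'.
\]
The coefficient in \eqref{D0} is therefore $\Phi(\bar\beta|\bar\gamma;t^{-B},t^{-A-B})$, and we obtain
\begin{equation}\label{D}
\D\kk{\bs m}=\sum_{\bs k\le\bs m}\Phi(\bs k|\bs m;t^{a-b},t^{a-c})\,\kk{\bs m-\bs k,\bs k}.
\end{equation}

\section{Factorization of the $R$-matrix}

Write $V_I(x)=V[a,b]$, $V_J(y)=V[c,d]$ and $z=x/y$. Then
\begin{equation}\label{par}
t^{a-b}=q^{-2I},\quad t^{c-d}=q^{-2J},\quad t^{c-b}=z^{-1}q^{-I-J},\quad t^{a-c}=zq^{J-I},\quad t^{a-d}=zq^{-I-J}.
\end{equation}
In this section we take $I,J\notin\Z_{\ge0}$ and generic $h,x,y$, so that all the weights which occur are regular. Cut the second segment at $b$ and merge, then cut at $c$ and merge:
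\begin{equation}\label{chain}
\begin{split}
V[a,b]\otimes V[c,d]&\xrightarrow{\,1\otimes\D\,}V[a,b]\otimes V[b,d]\otimes V[c,b]\xrightarrow{\,\M\otimes1\,}V[a,d]\otimes V[c,b]\\
&\xrightarrow{\,\D\otimes1\,}V[c,d]\otimes V[a,c]\otimes V[c,b]\xrightarrow{\,1\otimes\M\,}V[c,d]\otimes V[a,b].
\end{split}
\end{equation}
Along this chain the labels change as
\[
(\bs i',\bs j')\to(\bs i',\bs j'-\bs k,\bs k)\to(\bs i'+\bs j'-\bs k,\bs k)\to(\bs j,\bs i-\bs k,\bs k)\to(\bs j,\bs i).
\]
The mergings contribute $1$. By \eqref{D} the splittings contribute
\[
\Phi(\bs k|\bs j';t^{c-b},t^{c-d})\qquad\text{and}\qquad\Phi(\bs i-\bs k|\bs i+\bs j-\bs k;t^{a-c},t^{a-d}).
\]
In view of \eqref{par}, the sum over $\bs k$ is precisely \eqref{S}. Hence $\check R(z)$ is the product \eqref{chain}, and so it is a homomorphism which preserves the vacuum.

We could equally well begin by cutting the first segment at $c$:
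\begin{equation}\label{chain2}
\begin{split}
V[a,b]\otimes V[c,d]&\xrightarrow{\,\D\otimes1\,}V[c,b]\otimes V[a,c]\otimes V[c,d]\xrightarrow{\,1\otimes\M\,}V[c,b]\otimes V[a,d]\\
&\xrightarrow{\,1\otimes\D\,}V[c,b]\otimes V[b,d]\otimes V[a,b]\xrightarrow{\,\M\otimes1\,}V[c,d]\otimes V[a,b].
\end{split}
\end{equation}
This homomorphism also preserves the vacuum. If $\bs k$ again denotes the label of $V[c,b]$, its matrix elements are
\begin{equation}\label{S2}
\delta_{\bs i+\bs j,\bs i'+\bs j'}\sum_{\bs k\le\bs i',\ \bs k\le\bs j}
\Phi(\bs i\,|\,\bs i+\bs j-\bs k;\,q^{-2I},zq^{-I-J})\,\Phi(\bs i'-\bs k\,|\,\bs i';\,zq^{J-I},q^{-2I}).
\end{equation}
We shall need this second expression to reach integer weights.

\section{Arbitrary weights and the Yang--Baxter equation}

The remaining claims in (A) and (B) rest on one standard fact: \emph{for fixed $I_1,\dots,I_N\in\C$ and generic $h,x_1,\dots,x_N$, the module $L_{I_1}(x_1)\otimes\dots\otimes L_{I_N}(x_N)$ is generated by the vacuum.} Here is a proof.

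Grade the module by $\sum_l|\bar\alpha^l|$. The graded components are finite-dimensional, and $e_r,f_r$ are homogeneous. Their matrix elements are analytic on the connected domain $h\notin\pi i(\Z\setminus\{0\})$, $x_l\ne0$. If some words in $e_r,f_r$ applied to the vacuum give a basis of a component at one point of this domain, then they do so outside the zero set of a nonzero analytic determinant. So it suffices to consider one point, and we take $h=0$ with distinct $x_l$.

At this point $k_r=1$ and $[u]=u$. Let $E_{rs}\ket\alpha=\alpha_s\ket{\alpha+\epsilon_r-\epsilon_s}$ be the usual action of $gl_n$, and let $E^{(l)}_{rs}$ act in the $l$-th factor. Then
\[
e_r=\sum_l x_l^{\delta_{r0}}E^{(l)}_{r+1,r},\qquad f_r=\sum_l x_l^{-\delta_{r0}}E^{(l)}_{r,r+1}
\]
are the Chevalley generators of the loop algebra of $sl_n$, evaluated at $x_1,\dots,x_N$. Their commutators give $\sum_l x_l^mE^{(l)}_{sn}$ for all $m\ge0$ and $s<n$. By the Vandermonde determinant, each $E^{(l)}_{sn}$ is a linear combination of these operators. The $E^{(l)}_{sn}$ create every basis vector from the vacuum, which proves the fact.

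Consequently, for generic parameters, a homomorphism from such a product is determined by the image of the vacuum. This is the uniqueness in (A). It also shows that the maps \eqref{chain} and \eqref{chain2} coincide. So \eqref{S} and \eqref{S2} agree on a dense set of parameters and are the same rational function. Reading off the factors in \eqref{Phi} from the two expressions, we find
\begin{equation}\label{poles}
(zq^{-I-J};t)_{|\bs i+\bs j|}\,\bigl[S_{I,J}(z)\bigr]_{\bs i,\bs j}^{\bs i',\bs j'}
=\frac{(q^{-2J};t)_{|\bs j|}}{(q^{-2J};t)_{|\bs j'|}}\,P
=\frac{(q^{-2I};t)_{|\bs i|}}{(q^{-2I};t)_{|\bs i'|}}\,P',
\end{equation}
where $P,P'$ are Laurent polynomials in $t,q^I,q^J,z$. The two denominators are coprime, so \eqref{poles} is itself a Laurent polynomial. This locates the poles.

Each matrix element of the intertwining relation is a finite sum of terms which are now known to be continuous away from these poles. The relation therefore extends from the dense set of Section 4 to all parameters allowed in (A), including integer weights. If $J\in\Z_{\ge0}$ and $|\bs j'|\le J<|\bs j|$, the middle expression in \eqref{poles} vanishes. If $I\in\Z_{\ge0}$ and $|\bs i'|\le I<|\bs i|$, the last one vanishes. Thus $L_I\otimes L_J$ is mapped into $L_J\otimes L_I$, and (A) is proved.

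For (B) we use the usual uniqueness argument \cite{Jim86}. Take $I,J,K\notin\Z_{\ge0}$ and generic $h,x_1,x_2,x_3$. The maps
\[
(\check R\otimes1)(1\otimes\check R)(\check R\otimes1)\qquad\text{and}\qquad(1\otimes\check R)(\check R\otimes1)(1\otimes\check R)
\]
are homomorphisms from $V_I(x_1)\otimes V_J(x_2)\otimes V_K(x_3)$ to the reversed product. Both preserve the vacuum, so they are equal. In the basis \eqref{basis} this equality is \eqref{YBE} with $z=x_1/x_2$ and $w=x_2/x_3$. By continuity it holds for all weights, away from the poles in (A).

\section{Stochastic $R$-matrix}

The sum rule is a consequence of the non-affine symmetry, as in \cite{KMMO}. Regard $\M$ as a linear map and consider the product
\[
V_{A+B}\xrightarrow{\ \D\ }V_A\otimes V_B\xrightarrow{\ \M\ }V_{A+B}
\]
for regular weights. It fixes the vacuum. It also commutes with $f_1,\dots,f_{n-1}$, since these do not involve spectral parameters. By \eqref{act} and regularity, these operators generate $V_{A+B}$ from the vacuum. Hence
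\begin{equation}\label{MD}
\M\D=1 .
\end{equation}
By \eqref{M} this means that the coefficients in \eqref{D} add up to $1$. So each of the four maps in \eqref{chain} has all column sums equal to $1$, and so does their product. Continuity gives (C) in general. This completes the proof of (A)--(C).

For a Markov process one also needs non-negative entries, and the same maps give them by the familiar fusion argument. Let $I,J$ be positive integers, $h<0$ and $z>q^{-I-J}$, which is the range found in \cite{BM}. We may then take real $a<b<c<d$, and by (A) there are no poles on $L_I\otimes L_J$. For $I=J=1$ and $\bs i'\ne\bs j'$, the diagonal entry of \eqref{S} is $(z-1)/(z-t)$ or $t(z-1)/(z-t)$. It lies in $(0,1)$, and (C) shows that all the other entries are non-negative.

For $I>1$, the construction of $\D$ and the proof of \eqref{MD} apply to the finite-dimensional modules, on which $C(\alpha)>0$. In the obvious notation, they give a homomorphism $\D:L[a,b]\to L[a+1,b]\otimes L[a,a+1]$ with non-negative entries. By uniqueness and continuity,
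\[
(1\otimes\D)\check R=(\check R\otimes1)(1\otimes\check R)(\D\otimes1).
\]
Applying $1\otimes\M$ expresses $\check R$ through $\M$, $\D$ and $R$-matrices for shorter segments, which still lie to the left of $[c,d]$. The same can be done with $J$, so non-negativity follows by induction on $I+J$.

\section{Comparison with other results}

The $R$-matrix also appears in \cite[Section 3]{BM} as an $(n-1)$-fold hypergeometric sum, in a different gauge. We check that this is \eqref{S} term by term.

The term $\bs k=0$ of \eqref{S} is $t^{\sum_{l<s}j_li_s-J|\bs i|}\mathcal A$, where
\[
\mathcal A=\frac{(zq^{I-J};t)_{|\bs j'|}\,(zq^{J-I};t)_{|\bs i|}\,(q^{-2J};t)_{|\bs j|}}{(zq^{-I-J};t)_{|\bs i+\bs j|}\,(q^{-2J};t)_{|\bs j'|}}\prod_{s=1}^{n-1}\qb{i_s+j_s}{j_s}.
\]
Divide the general term by this one. Apply \eqref{A2} to the three Pochhammer symbols whose lengths contain $-|\bs k|$, and \eqref{A3} to the binomial coefficients. The ratio becomes
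\[
T_{\bs k}=t^{E}\,
\frac{(z^{-1}q^{-I-J},\,z^{-1}q^{2+I+J-2|\bs i+\bs j|};t)_{|\bs k|}}{(z^{-1}q^{2+I-J-2|\bs i|},\,z^{-1}q^{2+J-I-2|\bs j'|};t)_{|\bs k|}}
\prod_{s=1}^{n-1}\frac{(t^{-i_s},t^{-j'_s};t)_{k_s}}{(t,t^{-i_s-j_s};t)_{k_s}},
\]
where, by the conservation law,
\[
E=|\bs k|\,(1+|\bs j|-|\bs j'|)+\sum_{l\le s}(j'_l-j_l)k_s=|\bs k|+\sum_{l<s}k_l(i'_s-i_s).
\]
The gauge factor of \cite{BM} is defined by $S=\rho\,R^{(n)}$, where, with $\cdot$ denoting the scalar product,
\[
\rho=q^{\bs i\cdot\bs j-\bs i'\cdot\bs j'-J|\bs i|+I|\bs j'|+\sum_{l<s}(j_li_s-i'_lj'_s)} .
\]
Therefore
\begin{equation}\label{hyp}
\bigl[R^{(n)}_{I,J}\bigr]_{\bs i,\bs j}^{\bs i',\bs j'}=\delta_{\bs i+\bs j,\bs i'+\bs j'}\,
q^{\bs i'\cdot\bs j'-\bs i\cdot\bs j-J|\bs i|-I|\bs j'|+\sum_{l<s}(j_li_s+i'_lj'_s)}\,\mathcal A\sum_{\bs k}T_{\bs k}.
\end{equation}
With $z=\lambda^{-2}$ this is the hypergeometric formula of \cite{BM}, normalized to $1$ on the vacuum.

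Dividing by $\rho$ amounts to replacing $\omega(\alpha,\beta)$ in \eqref{basis} by $-\sum_{s=1}^n\alpha_s\beta_s$. This form is again bilinear, so \eqref{hyp} satisfies the Yang--Baxter equation for all complex weights as well. Taking the zero form instead gives the $R$-matrix of \cite{KMMO}. This also proves, for all weights, the relation between the two $R$-matrices which was checked on examples in \cite[Section 6]{BM}.

\section{Conclusion}

The formula of \cite{BM} is a product of four maps: split, merge, split, merge. Its two functions $\Phi$ are the two splittings, and its summation variable labels the auxiliary module $V[c,b]$. The weight $b-c$ of this module carries the spectral parameter. This explains why the inner sum can involve vectors outside the finite-dimensional representations even when $I$ and $J$ are integers.

We have worked with the $R$-matrix as an intertwiner throughout. Its realization as a trace in the 3D model, which was the route to the formula in \cite{BM}, is neither used nor rederived here.

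\appendix
\section{Notation}

We use
\begin{equation}
[u]=\frac{q^u-q^{-u}}{q-q^{-1}},\qquad (u;t)_k=\prod_{m=0}^{k-1}(1-ut^m),\qquad \qb mk=\frac{(t;t)_m}{(t;t)_k(t;t)_{m-k}},
\end{equation}
and $(u,v;t)_k=(u;t)_k(v;t)_k$. The following identities are needed only in Section 7. They come from reversing the order of factors in a finite product:
\begin{equation}\label{A2}
(u;t)_{N-k}=\Bigl(-\frac tu\Bigr)^kt^{\binom k2-Nk}\frac{(u;t)_N}{(t^{1-N}/u;t)_k},
\end{equation}
\begin{equation}\label{A3}
\qb jk=(-1)^kt^{jk-\binom k2}\frac{(t^{-j};t)_k}{(t;t)_k},\qquad
\qb{i+j-k}{j}=t^{-jk}\frac{(t^{-i};t)_k}{(t^{-i-j};t)_k}\qb{i+j}{j}.
\end{equation}

\end{document}
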